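\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
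\DeclareMathOperator{\spec}{Spec}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title{Local universality classes at the origin\\ for non-Hermitian block random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-Hermitian $K\times K$-block random matrices with blocks of size $N$ and independent centred entries whose law depends on the block. Vanishing blocks can force the limiting eigenvalue density to diverge at the origin. We determine the local eigenvalue statistics at this point for every $K$ and every variance profile that does not force a kernel. The density behaves like $|z|^{2\kappa-2}$, where $\kappa$ is the minimal cycle mean of a graph built from the zero pattern, and all rational $\kappa\in(0,1]$ occur. The eigenvalues, multiplied by $N^{1/(2\kappa)}$, converge to the zeros of an explicit random entire function. This holds for real and for complex entries with finite moments, without moment matching. If one cycle attains the minimum, the limit consists of roots of the eigenvalue process of a product of Ginibre matrices. If several do, the limit can depend on the values of the variances, already for $K=3$. For complex entries we compute the one-point function of every class.
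\end{abstract}

\noindent\textbf{Keywords and phrases:} variance profile; non-Hermitian random matrix; local universality; characteristic polynomial; hard edge.

\noindent\textbf{Mathematics Subject Classification (2020):} Primary: 60B20; Secondary: 15B52, 60G55.

\section{Introduction}

On the scale of individual eigenvalues, a large random matrix is expected to forget almost everything about the law of its entries. What remains is the symmetry class and the local shape of the limiting density. For a non-Hermitian matrix with i.i.d.\ entries this density is uniform on a disc, and the local statistics are those of the real or complex Ginibre ensemble. This was proved in \cite{TV15} when four moments match the Gaussian ones. The matching condition was later removed at the edge \cite{CESedge} and in the bulk \cite{MO,DY,Os}.

In \emph{structured} models the indices are split into $K$ groups of size $N$, and an entry that connects group $i$ with group $j$ has variance $s_{ij}/N$. Such matrices describe, for example, neural networks with several cell types \cite{ASS}. If all $s_{ij}$ are positive, the limiting density is bounded and positive on a disc \cite{AltEK}. For profiles $S=(s_{ij})$ with zeros, the limiting measure was constructed in \cite{CHNR1}, and it can be singular at the origin \cite{CHNR2}.

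This raises the problem of finding all local universality classes that zero blocks can produce. For Hermitian block matrices, Kr\"uger and Renfrew \cite{KR} showed that the density diverges like $|E|^{-(\ell-1)/(\ell+1)}$, where $\ell$ counts the vertices of a longest path in a graph defined by $S$. Ebke and Kr\"uger \cite{EK} asked for the classification of the corresponding local statistics. They computed the microscopic one-point function for complex Gaussian entries and $K\le3$, and found that it depends only on the zero pattern. In the non-Hermitian setting, the local results at such singularities that we know of concern products of matrices from invariant ensembles, starting with the work of Akemann and Burda \cite{AB}. For products of general i.i.d.\ matrices, bulk universality was shown under a four moment condition in \cite{KOV}.

Here we solve the non-Hermitian classification problem for every $K$ and every profile with support, that is, whenever the zero pattern does not force the matrix to be singular. We obtain the whole eigenvalue point process, and the entries need not be Gaussian. The role of the longest path is taken by the \emph{critical cycles} of a directed graph. They determine the exponent of the singularity, which can be any rational number in $(-2,0]$, and the spacing scale. A single critical cycle gives one of a discrete family of classes indexed by two integers. As a special case we obtain universality at the origin for products of i.i.d.\ matrices. Several critical cycles give further point processes with continuous parameters, so the zero pattern alone does not determine the limit.

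The proof follows the characteristic polynomial. We split the matrix into its fully indecomposable parts and the couplings between them. After rescaling, the inverse of each part is close to a matrix of bounded rank with universal singular values. To show this we extend the sampling method of Tao and Vu \cite{TV10} to profiles with zeros. The additional input is the equidistribution of singular vectors over the blocks. We derive it from a two-resolvent estimate, in the spirit of \cite{CESeth,GHW}. The spectral parameter is turned into one more independent coupling by permuting the rows at random. A second moment bound for minors, which extends the orthogonality used in \cite{BCG}, then reduces the characteristic polynomial to a determinant of bounded size. A related truncation at the hard edge appears in the work of Vianna \cite{Vi} on ratios of i.i.d.\ matrices. Critical cycles are a familiar tool in the perturbation theory of matrices of fixed size \cite{ABG}.

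Section~\ref{sec:main} contains the model and the results. The asymptotic density is analysed in Section~\ref{sec:global}, and the inverse of a fully indecomposable matrix in Section~\ref{sec:inverse}. In Section~\ref{sec:limit} we prove convergence of the characteristic polynomial. Section~\ref{sec:prop} treats the properties of the limit and Section~\ref{sec:onepoint} its one-point function. The resolvent estimates are proved in Appendix~\ref{app}.

\section{Main Results}\label{sec:main}

Fix $K\in\mathbb N$ and $S=(s_{ij})\in[0,\infty)^{K\times K}$. With the matrix units $E_{ij}$ of $\C^{K\times K}$, our model is
\begin{equation}\label{eq:model}
X=\sum_{i,j=1}^K\sqrt{s_{ij}}\;E_{ij}\otimes X_{ij}\in\C^{KN\times KN}.
\end{equation}
The $N\times N$ matrices $X_{ij}$ are independent, and the entries of $X_{ij}$ are independent copies of $N^{-1/2}\xi_{ij}$, where
\[
\E\,\xi_{ij}=0,\qquad \E|\xi_{ij}|^2=1,\qquad \E|\xi_{ij}|^p\le\mu_p\quad\text{for all }p\in\mathbb N .
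\]
The laws of the $\xi_{ij}$ may depend on $N$, but the constants $\mu_p$ may not. Either all $\xi_{ij}$ are real ($\beta=1$), or all satisfy $\E\,\xi_{ij}^2=0$ ($\beta=2$). A standard Gaussian variable is real or complex accordingly, with variance one.

The spectrum of $X$ is the union of the spectra belonging to the irreducible parts of $S$, so we take $S$ irreducible. A \emph{positive diagonal} is a permutation $\pi$ with $s_{i\pi(i)}>0$ for all $i$. If there is none, the kernel of $X$ has dimension at least $N$. We assume that there is one, that is, that $S$ has \emph{support}.

An entry of $S$ is \emph{essential} if it lies on a positive diagonal. The essential entries define a bipartite graph between rows and columns. Each connected component $\alpha$ consists of a set $R_\alpha$ of rows and a set $C_\alpha$ of columns of the same size $k_\alpha$. We use three standard facts \cite[Ch.~4]{BR}, \cite{SK}. All positive entries in $R_\alpha\times C_\alpha$ are essential. The components can be ordered so that $S$ is block triangular with the diagonal blocks $R_\alpha\times C_\alpha$. There are $x_i,y_j>0$ such that $(x_is_{ij}y_j)_{i\in R_\alpha,j\in C_\alpha}$ is doubly stochastic for every $\alpha$.

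We define a weighted directed graph $\cG$ whose vertices are the components. Loops and parallel edges are allowed. An edge $e$ \emph{at position} $(i,j)$ runs from the component $e^-$ that contains row $i$ to the component $e^+$ that contains column $j$. There are two kinds of edges:
\begin{itemize}
\item for each inessential entry $s_{ij}>0$, an edge at $(i,j)$ with degree $\deg e=0$ and weight $w_e=x_is_{ij}y_j$;
\item for each $i=1,\dots,K$, an edge at $(i,i)$ with degree $\deg e=1$ and weight $w_e=x_iy_i$.
\end{itemize}
Every vertex has an outgoing edge, and the edges of degree zero form no directed cycle. Therefore
\begin{equation}\label{eq:kappa}
\kappa:=\min_{\mathcal C}\frac{1}{|\mathcal C|}\sum_{e\in\mathcal C}\deg e\in(0,1],
\end{equation}
where $\mathcal C$ runs over the directed cycles. A cycle that attains the minimum is \emph{critical}. The \emph{critical graph} $\cG_*$ is the union of the critical cycles. Its parallel edges have equal degrees, and we merge them by adding their weights. Each connected component of $\cG_*$ is strongly connected. Since no cycle has negative length for the edge lengths $\deg e-\kappa$, shortest paths provide numbers $\chi_\alpha$ with
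\begin{equation}\label{eq:slack}
\lambda_e:=\deg e-\kappa+\chi_{e^-}-\chi_{e^+}\ge0\qquad\text{for all }e\in\cG .
\end{equation}
A cycle is critical exactly if $\lambda_e=0$ along it. In particular, all cycles of $\cG_*$ are critical. For vectors $b=(b_\alpha)$ with positive entries we put
\begin{equation}\label{eq:V}
V(b):=\sum_{e\in\cG_*}w_e\frac{b_{e^+}}{b_{e^-}},\qquad \vartheta:=\min_bV(b)>0 .
\end{equation}

We recall the asymptotic density of states $\rho_\infty$ from \cite{CHNR1}. For $t>0$ smaller than the spectral radius of $S$, the equations
\begin{equation}\label{eq:master}
q_i=\frac{(S^\top q)_i}{t+(S\tilde q)_i(S^\top q)_i},\qquad
\tilde q_i=\frac{(S\tilde q)_i}{t+(S\tilde q)_i(S^\top q)_i},\qquad \sum_iq_i=\sum_i\tilde q_i
\end{equation}
have a unique positive solution. The probability measure $\rho_\infty$ is rotation invariant, and $\rho_\infty(\{|z|^2\le t\})=1-\frac1K q^\top S\tilde q$. The following counterpart of the main result of \cite{KR} is proved in Section~\ref{sec:global}.

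\begin{theorem}\label{thm:global}
Near the origin $\rho_\infty$ has a density, and
\[
\lim_{z\to0}|z|^{2-2\kappa}\rho_\infty(z)=\frac{\kappa^2\vartheta}{\pi K}.
\]
\end{theorem}

This suggests the local spacing scale $\eta_N$, since
\begin{equation}\label{eq:spacing}
\lim_{N\to\infty}KN\rho_\infty(\{|z|\le R\eta_N\})=\kappa\vartheta R^{2\kappa}\qquad\text{for }\ \eta_N:=N^{-\frac1{2\kappa}} .
\end{equation}

The limit on this scale is built from the hard edge of the Ginibre ensemble. Let $\Gamma$ be an $r\times r$ matrix with independent standard Gaussian entries, and let $d_1\ge d_2\ge\cdots$ be the singular values of $r^{-1/2}\Gamma^{-1}$, followed by zeros. As $r\to\infty$, any finite number of them converge jointly in distribution to positive random variables $\fd_1\ge\fd_2\ge\cdots$ \cite{RR,TV10}. Moreover, for each $p\ge1$ and all $m\ge m_p$,
\begin{equation}\label{eq:tail}
\Big\|\sum_{j>m}d_j^2\Big\|_{L^p}\le\frac{C_p}{m}.
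\end{equation}
Indeed, let $\Gamma'$ be $\Gamma$ with $m$ columns removed. By interlacing the sum is at most $r^{-1}\Tr(\Gamma'^*\Gamma')^{-1}$, and each diagonal entry of this inverse has the law of $\beta/\chi^2_{\beta(m+1)}$. Hence $d\to\fd$ in distribution in $\ell^2$.

For each vertex $\alpha$ of $\cG_*$ take a copy $\fd^\alpha$ of $\fd$ and put $D_\alpha=\diag(\fd^\alpha)$. For each edge $e$ of $\cG_*$ take an infinite matrix $G_e$ with i.i.d.\ standard Gaussian entries. All these objects are independent. With the superscript $(m)$ for the upper left $m\times m$ corner, define
\begin{equation}\label{eq:F}
F^{(m)}(\zeta):=\det\Big(1+\sum_{e\in\cG_*}\sqrt{w_e}\,\zeta^{\deg e}\,E_{e^-e^+}\otimes D_{e^-}^{(m)}G_e^{(m)}\Big),\qquad F:=\lim_{m\to\infty}F^{(m)} .
\end{equation}
Only the products of the weights along cycles enter \eqref{eq:F}, so the choice of $x$ and $y$ is irrelevant. Our main theorem is proved in Sections~\ref{sec:inverse}, \ref{sec:limit} and~\ref{sec:zeros}.

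\begin{theorem}\label{thm:main}
Almost surely the limit in \eqref{eq:F} exists locally uniformly on $\C$, and $F$ is an entire function with $F(0)=1$ and infinitely many zeros. The matrix $X$ is invertible with probability tending to one, and
\[
\frac{\det(X-\eta_N\zeta)}{\det X}\longrightarrow F(\zeta)\qquad(N\to\infty)
\]
in distribution for the topology of locally uniform convergence. Consequently, counting with multiplicity,
\[
\sum_{z\in\spec(X)}\delta_{z/\eta_N}\longrightarrow\sum_{\zeta:\,F(\zeta)=0}\delta_\zeta
\]
in distribution for the vague topology. The limit depends only on $\beta$ and on the weighted graph $\cG_*$ with its degrees.
\end{theorem}

In particular, the smallest modulus of an eigenvalue is exactly of order $N^{-1/(2\kappa)}$. When there is only one critical cycle the limit can be identified.

\begin{corollary}\label{cor:cycle}
\begin{enumerate}
\item[(i)] Let $X_1,\dots,X_p$ be independent matrices that satisfy the assumptions on the $X_{ij}$. The eigenvalues of $N^{p/2}X_1\cdots X_p$ converge in distribution to a point process $\cP_p$ that depends only on $p$ and $\beta$. For $\beta=2$ it is the determinantal process of \cite{AB}, with kernel and reference measure
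\[
\sum_{n\ge0}\frac{(z\overline{z'})^n}{(n!)^p},\qquad \frac1\pi\,G^{p,0}_{0,p}\Big(\begin{matrix}-\\0,\dots,0\end{matrix}\,\Big|\,|z|^2\Big)\,\dd^2z,
\]
where $G^{p,0}_{0,p}$ is a Meijer $G$-function.
\item[(ii)] Suppose that $\cG_*$ is a single cycle with $p$ edges, $q$ of which have degree one, and let $w$ be the product of its weights. Then the limit process in Theorem~\ref{thm:main} has the law of $\{\zeta:\sqrt w\,\zeta^q\in\cP_p\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The two zero patterns of \cite{EK},
\[
\begin{pmatrix}*&*\\ *&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}*&*&*\\ *&*&0\\ *&0&0\end{pmatrix},
\]
have a single critical cycle, with $(p,q)=(2,1)$ and $(3,1)$. The limits are dilations of $\cP_2$ and $\cP_3$ on the scales $N^{-1}$ and $N^{-3/2}$. The Hermitian scales are $N^{-3/2}$ and $N^{-2}$.
\end{remark}

All classes of Corollary~\ref{cor:cycle} occur, but in general the zero pattern does not determine the limit.

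\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(i)] For all integers $1\le q\le p$ there is a profile with $K=2p-q$ to which Corollary~\ref{cor:cycle}(ii) applies. In particular, $\kappa$ takes every rational value in $(0,1]$.
\item[(ii)] Let $\beta=2$ and
\[
S=\begin{pmatrix}1/2&0&1/2\\1/2&0&1/2\\0&1/s&0\end{pmatrix},\qquad s>0 .
\]
The limit process tends to $\cP_1$ as $s\to0$. After multiplication by $s^{1/4}$ it tends to $\{\zeta:\zeta^2\in\cP_2\}$ as $s\to\infty$. The processes for $s>0$ are not all dilations of one another.
\end{enumerate}
\end{proposition}

For $\beta=2$ the limit process is rotation invariant. Its one-point function is therefore determined by the expected number $\mathcal N(R)$ of points with $|\zeta|\le R$. Different components of $\cG_*$ contribute independent factors to $F$, and both $\mathcal N$ and $\vartheta$ are sums over the components. It thus suffices to treat a connected graph $\cG_*$, say with $\nu$ vertices. Let
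\[
\cT(b,c):=\sum_{\mathfrak t}\prod_{e\in\mathfrak t}w_e\,c_{e^-}b_{e^+},
\]
where $\mathfrak t$ runs over the spanning trees of $\cG_*$ with orientations ignored. We write $\int Db$ for the integral over $(0,\infty)^{\nu-1}$ against $\prod_{\alpha\ne\alpha_0}\dd b_\alpha/b_\alpha$, with one coordinate $b_{\alpha_0}=1$ fixed. We write $\oint Dc$ for the integral over $\nu$ circles around the origin against $\prod_\alpha\dd c_\alpha/(2\pi\ii c_\alpha)$.

\begin{theorem}\label{thm:onepoint}
Let $\beta=2$ and let $\cG_*$ be connected. Then for $R>0$
\begin{equation}\label{eq:onepoint}
\mathcal N(R)=R^{2\kappa\nu}\int Db\oint Dc\;\ee^{R^{2\kappa}(V(1/c)-V(b))}\,\frac{\cT(b,c)}{\prod_\alpha b_\alpha c_\alpha}\sum_{e\in\cG_*:\,\deg e=1}w_e\,c_{e^-}b_{e^+}.
\end{equation}
Moreover $\mathcal N(R)\sim\kappa\vartheta R^{2\kappa}$ as $R\to\infty$, in agreement with \eqref{eq:spacing}.
\end{theorem}

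\begin{remark}
For one loop of weight one, \eqref{eq:onepoint} gives the Ginibre value $R^2$. For the cycle with $(p,q)=(2,1)$ and unit weights it gives $2R^2(K_0I_0+K_1I_1)(2R)$, with modified Bessel functions. We have no such formula for $\beta=1$. We also do not treat profiles without support, and our proof of Theorem~\ref{thm:main} needs the entries inside each block to be identically distributed.
\end{remark}

Below, $\|\cdot\|$ is the operator or Euclidean norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We abbreviate ``with probability tending to one'' by w.h.p., and $\lesssim$ denotes an inequality up to a constant factor.

\section{Singularity of the Asymptotic Density}\label{sec:global}

We prove Theorem~\ref{thm:global} by turning the solution of \eqref{eq:master} into a flow on $\cG$. Put
\[
p_{ij}:=q_is_{ij}\tilde q_j,\qquad u_i:=\frac{t}{t+(S\tilde q)_i(S^\top q)_i},\qquad m_i:=1-u_i .
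\]
Then \eqref{eq:master} gives
\begin{equation}\label{eq:pu}
\sum_jp_{ij}=\sum_jp_{ji}=m_i,\qquad u_im_i=t\,q_i\tilde q_i,\qquad K\rho_\infty(\{|z|^2\le t\})=\sum_iu_i .
\end{equation}

\subsection{The Essential Entries}

Consider all non-negative pairs $(p,u)$ such that $p$ vanishes where $S$ does and $p+\diag(u)$ is doubly stochastic. On this polytope define
\[
\Phi_t(p,u):=\sum_{i,j}p_{ij}\log\frac{s_{ij}\sum_lp_{il}}{p_{ij}}+\sum_iu_i\Big(1+\log\frac t{u_i}\Big).
\]
This function is concave, because conditional entropy is. By \eqref{eq:pu}, its derivatives at our solution with respect to $p_{ij}$ and $u_i$ are $\log(m_i/q_i)-\log\tilde q_j$ and $\log(m_i/q_i)-\log\tilde q_i$. The gradient is thus orthogonal to the polytope, and the solution is a maximiser.

Let $p^*_{ij}=x_is_{ij}y_j$ on the essential entries and $p^*_{ij}=0$ elsewhere. The value $\Phi_t(p^*,0)$ does not depend on $t$, and $\Phi_t(p^*,0)\le\Phi_t(p,u)\le C+\log t\sum_iu_i$. Hence $u\to0$ as $t\to0$. Any limit point $p^0$ of $p$ is doubly stochastic and satisfies $\Phi_t(p^0,0)\ge\Phi_t(p^*,0)$. By Birkhoff's theorem $p^0$ is supported on the essential entries. On such doubly stochastic matrices $\Phi_t(\cdot,0)$ is strictly concave and has the critical point $p^*$. Therefore $p\to p^*$.

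It follows that $q_i\tilde q_j\to x_iy_j$ on essential entries. Since each component is connected, there are $b_\alpha=b_\alpha(t)>0$ with
\begin{equation}\label{eq:qb}
q_i\sim x_i\,t^{\chi_\alpha}/b_\alpha\quad(i\in R_\alpha),\qquad \tilde q_j\sim y_j\,t^{-\chi_\alpha}b_\alpha\quad(j\in C_\alpha).
\end{equation}

\subsection{The Flow Between the Components}

For an edge $e$ of $\cG$ at $(i,j)$ put $f_e=t^{-\kappa}p_{ij}$ if $\deg e=0$, and $f_e=t^{-\kappa}u_i$ if $\deg e=1$. Since $|R_\alpha|=|C_\alpha|$, the flow $f$ is a circulation: inflow equals outflow at each vertex. By \eqref{eq:slack}, \eqref{eq:pu} and \eqref{eq:qb},
\begin{equation}\label{eq:flow}
f_e\sim w_e\,t^{\lambda_e}\,b_{e^+}/b_{e^-}.
\end{equation}
The product of $f$ along a cycle therefore tends to a positive constant if the cycle is critical, and to zero otherwise. A circulation is a sum of boundedly many cycle flows, so each edge $e$ lies on a cycle along which $f\gtrsim f_e$. Hence $f$ is bounded and tends to zero outside $\cG_*$. On $\cG_*$ it is then also bounded below.

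By \eqref{eq:flow}, each limit point of $f$ is a circulation on $\cG_*$ of the form $f^0_e=w_eb^0_{e^+}/b^0_{e^-}$. The circulation property says that $b^0$ is a critical point of $V$, which is convex in $\log b$. Thus $\sum_ef^0_e=\vartheta$. Summing $\lambda_e=0$ against $f^0$ gives
\begin{equation}\label{eq:kappatheta}
\sum_{e\in\cG_*:\,\deg e=1}w_e\,b^0_{e^+}/b^0_{e^-}=\kappa\vartheta .
\end{equation}
We conclude that $\sum_iu_i\sim\kappa\vartheta t^\kappa$. As a function of $t$ this sum is semialgebraic, so it has a convergent Puiseux expansion at $t=0$, which may be differentiated. Since $\rho_\infty(z)=(\pi K)^{-1}\partial_t\sum_iu_i$ at $t=|z|^2$, Theorem~\ref{thm:global} follows. \qed

\section{The Inverse of a Fully Indecomposable Matrix}\label{sec:inverse}

In this section $Y$ is a matrix of the form \eqref{eq:model} whose $k\times k$ profile $\hat S$ is doubly stochastic and has a connected bipartite graph. Let $n=kN$ and write
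\[
Y=\sum_j\sigma_ju_jv_j^*,\quad\sigma_1\le\dots\le\sigma_n,\qquad T:=\frac1nY^{-1}=\sum_jd_jv_ju_j^*,\quad d_j=\frac1{n\sigma_j}.
\]
For $\beta=1$ the singular vectors are chosen real. Let $P_i$ be the projection onto the $i$-th group of $N$ coordinates, and let $\one_i$ be the unit vector that equals $N^{-1/2}$ on this group. The standard basis vectors are $\be_a$.

\begin{proposition}\label{prop:inverse}
The matrix $Y$ is invertible w.h.p., and the following hold.
\begin{enumerate}
\item[(a)] The sequence $(d_j)$ converges to $\fd$ in distribution in $\ell^2$.
\item[(b)] For fixed $i,j,l$ we have $\|u_j\|_\infty\le N^{-1/3}$ w.h.p. In probability, $u_j^*P_iu_l\to\delta_{jl}/k$ and $u_j^*\one_i\to0$. If $\beta=2$, then also $u_j^\top P_iu_l\to0$.
\item[(c)] In probability, $\sqrt N\sum_jd_j|u_j^*\one_i|^2\to0$.
\end{enumerate}
Statements (b) and (c) also hold for the vectors $v_j$.
\end{proposition}

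The proof rests on the next lemma, which is shown in Appendix~\ref{app}. Let $\eta_*=N^{-3/4}$ and $Q=\sum_{\sigma_j\le\eta_*}u_ju_j^*$.

\begin{lemma}\label{lem:res}
Let $\eps>0$. W.h.p., for all $a$ and $i$,
\begin{gather}
\max_{\sigma_j\le\eta_*}|u_j(a)|^2\le N^{-1+\eps},\qquad\sum_j\frac{|u_j(a)|^2}{\sigma_j^2+\eta_*^2}\le\frac2{\eta_*},\label{eq:deloc}\\
\|Q(P_i-1/k)Q\|\le N^{-1/40},\qquad\text{and}\quad\|QP_iQ^\top\|\le N^{-1/40}\ \text{ if }\beta=2.\label{eq:que}
\end{gather}
Moreover,
\begin{equation}\label{eq:iso}
\E\sum_{\sigma_j\le\eta}|u_j^*\one_i|^2\lesssim\eta\qquad\text{for }\eta\in[\eta_*,1].
\end{equation}
The same statements hold for the vectors $v_j$.
\end{lemma}

Assume (a) for the moment. We split the sum in (c) at $\sigma_j=\eta_*$ and apply \eqref{eq:iso}, dyadically above $\eta_*$. In probability the sum is then $O(d_1\eta_*+N^{-1}\log N)$, which proves (c). By (a), $\sigma_j\le\eta_*$ w.h.p.\ for fixed $j$, so (b) follows from the lemma. It remains to prove (a).

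We may assume that $Y$ is almost surely invertible. To see this, replace each $\xi$ by $(\xi+N^{-10}g)/\sqrt{1+N^{-20}}$ with an independent standard Gaussian $g$. W.h.p.\ this changes $Y$ by at most $N^{-8}$ in norm. If (a) holds for the new matrix, then its smallest singular value is w.h.p.\ at least $N^{-2}$. So invertibility and (a) carry over to $Y$. We now follow the strategy of \cite{TV10}.

\subsection{Sampling Rows of the Inverse}

Put $t_a=T^*\be_a$, $\tau=1+\|T\|_2^2$, $r=\lfloor N^{1/1000}\rfloor$ and $\eps=1/4000$. By \eqref{eq:deloc} for the $v_j$, w.h.p.
\begin{equation}\label{eq:rows}
\|(1-Q)t_a\|^2\le4N^{-5/4},\qquad\|t_a\|^2\le4N^{-1+\eps}\tau\qquad\text{for all }a .
\end{equation}
Let $J$ be a uniformly random subset of size $r$ of the first group of indices, independent of $Y$, and put
\[
A_J:=\frac nr\sum_{a\in J}t_at_a^* .
\]
Given $Y$, the mean of $A_J$ is $kT^*P_1T$. The variance of $A_J$ in Hilbert--Schmidt norm and the variance of its trace are at most $n^2r^{-1}\max_a\|t_a\|^4\lesssim N^{2\eps}\tau^2/r=o(\tau^2)$.

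Summing the first bound in \eqref{eq:rows} over $a$ gives $\sum_{\sigma_j>\eta_*}d_j^2\lesssim N^{-1/4}$. Together with \eqref{eq:que} for the $v_j$, this shows that $T^*(kP_1-1)T$ has trace norm $o(\tau)$. Hence
\begin{equation}\label{eq:sample}
\tau^{-1}\big(\|A_J-T^*T\|+|\Tr A_J-\Tr T^*T|\big)\longrightarrow0\qquad\text{in probability.}
\end{equation}

\subsection{Reduction to a Small Matrix}

Let $Y_a$ denote the columns of $Y$. Let $U$ be an $n\times r$ isometry onto the orthogonal complement of $\{Y_b:b\notin J\}$, chosen as a function of these columns, and real if $\beta=1$. Define the $r\times r$ matrix $M:=\sqrt n\,U^*(Y_a)_{a\in J}$. From $t_a^*Y_b=\delta_{ab}/n$ we obtain
\begin{equation}\label{eq:TVid}
U=\sqrt n\,(t_a)_{a\in J}\,M^*,\qquad A_J=U(rMM^*)^{-1}U^* .
\end{equation}
Since $\E\|M\|_2^2\le kr^2$, we have $\|M\|\le r^2$ w.h.p. Then \eqref{eq:rows} and \eqref{eq:TVid} give $\|(1-Q)U\|\lesssim r^3N^{-1/8}$. Also $\|Q\be_a\|^2\le4\eta_*$ by \eqref{eq:deloc}. With \eqref{eq:que} it follows that w.h.p.
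\begin{equation}\label{eq:U}
\max_i\|U^*P_iU-1/k\|\le N^{-1/50},\qquad\max_a\|U^*\be_a\|\le N^{-1/50}.
\end{equation}

\subsection{Gaussian Approximation}

The event \eqref{eq:U} depends only on $J$ and on the columns outside $J$. We condition on these. The columns of $M$ are then independent, and each is a sum of $n$ independent centred vectors. Its covariance is
\[
k\sum_i\hat s_{i1}U^*P_iU=1+O(N^{-1/50}),
\]
and for $\beta=2$ its pseudo-covariance vanishes. The third absolute moments of the summands add up to $O(\sum_a\|U^*\be_a\|^3)=O(rN^{-1/50})$.

We use Yurinskii's coupling \cite[Ch.~10, Thm.~10]{Po}. It states that a sum of independent centred vectors in $\R^d$ with total third moment $\gamma$ can be coupled to a centred Gaussian vector with the same covariance, so that their distance exceeds $3\delta$ with probability at most $CB(1+|\log B|/d)$, where $B=\gamma d\delta^{-3}$. We take $\delta=N^{-1/200}$. The failure probability for all $r$ columns together is $O(r^3N^{-1/200}\log N)=o(1)$. After correcting the covariance we obtain a standard Gaussian $r\times r$ matrix $\Gamma$ with $\|M-\Gamma\|\le N^{-1/250}$ w.h.p.

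The smallest singular value of $\Gamma$ is w.h.p.\ at least $1/r$. So the ratios of corresponding singular values of $M$ and $\Gamma$ tend to one uniformly. By \eqref{eq:TVid}, the eigenvalue sequence of $A_J$ converges to $(\fd_j^2)$ in distribution in $\ell^1$. Now \eqref{eq:sample} shows first that $\tau$ is tight. It then shows that any finite number of the $d_j^2$ converge jointly with the total sum $\sum_jd_j^2$. This gives (a) and completes the proof of Proposition~\ref{prop:inverse}. \qed

\section{Large \texorpdfstring{$N$}{N} Limit of the Characteristic Polynomial}\label{sec:limit}

This section proves the convergence statements in Theorem~\ref{thm:main}.

\subsection{A Second Moment Bound for Minors}

Let $\Lambda^rW$ be the $r$-th exterior power of a square matrix $W$. Its entries are the $r\times r$ minors. We call a random matrix $W$ \emph{$B$-regular} if
\[
\E\,|\Tr(A\,\Lambda^rW)|^2\le r!\,B^{2r}\|A\|_2^2\qquad\text{for all }r\ge0\text{ and all deterministic }A .
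\]
This property is preserved when $W$ is placed as a block in a larger zero matrix.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item[(i)] A matrix with independent centred entries of variance at most one is $1$-regular.
\item[(ii)] Let $\Pi$ be a uniform $N\times N$ permutation matrix, $N\ge2$, and let $\one$ be the constant unit vector. Then $\sqrt N(\Pi-\one\one^*)$ is $\sqrt{2\ee}$-regular.
\item[(iii)] If $W$ is $B$-regular, $W'$ is $B'$-regular and they are independent, then $W+W'$ is $(B+B')$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Distinct minors are orthogonal, and each has second moment at most $r!$.

(ii) The matrix $\Pi-\one\one^*$ vanishes on $\one$, and on $\one^\perp$ it is the standard representation of the symmetric group. For $r\le N-1$ the $r$-th exterior power of this representation is irreducible \cite[Prop.~3.12]{FH}. By Schur orthogonality the expectation is at most $N^r\binom{N-1}{r}^{-1}\|A\|_2^2$. Now use $(N-1)\cdots(N-r)\ge((N-1)/\ee)^r$.

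(iii) We regard the $r$-th exterior power of the underlying space as a subspace of the tensor product of the $j$-th and $(r-j)$-th, and extend $A$ by zero. Then
\[
\Tr\big(A\,\Lambda^r(W+W')\big)=\sum_{j=0}^r\binom rj\Tr\big(A\,(\Lambda^jW\otimes\Lambda^{r-j}W')\big).
\]
The second moment matrix of a tensor product of independent random vectors is the tensor product of their second moment matrices. So the $j$-th trace has $L^2$-norm at most $\sqrt{j!(r-j)!}\,B^jB'^{r-j}\|A\|_2$. Since $j!(r-j)!\le r!$, the triangle inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:det}
Let $W$ be $B$-regular and let $T$ be deterministic with singular values $d_1\ge d_2\ge\cdots$. Then
\begin{equation}\label{eq:L2}
\E|\det(1+TW)|^2\le2\int_0^\infty\ee^{-x}\prod_j(1+2B^2d_j^2x)\,\dd x .
\end{equation}
Suppose that $d_1\le L$ and $\sum_{j>L}d_j^2\le(4B)^{-2}$ for an integer $L$. Then, whenever $\|T'-T\|_2\le(8B)^{-1}$,
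\begin{equation}\label{eq:Lip}
\|\det(1+T'W)-\det(1+TW)\|_{L^2}\le C(B,L)\,\|T'-T\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\det(1+TW)=\sum_r\Tr(\Lambda^rT\,\Lambda^rW)$, and $\|\Lambda^rT\|_2^2=e_r$ is the $r$-th elementary symmetric function of the $d_j^2$. The $L^2$-norm is therefore at most $\sum_rB^r\sqrt{r!\,e_r}$. By Cauchy--Schwarz the square of this sum is at most $2\sum_r(2B^2)^rr!\,e_r$, which is \eqref{eq:L2}.

If $\|T''-T\|_2\le(4B)^{-1}$, then the singular values of $T''$ satisfy $\sum_{j>L}(d_j'')^2\le(2B)^{-2}$. The factors with $j>L$ in \eqref{eq:L2} then contribute at most $\ee^{x/2}$. So $\det(1+T''W)$ is bounded in $L^2$ by a constant that depends only on $B$ and $L$. Cauchy's estimate on the complex line through $T$ and $T'$ gives \eqref{eq:Lip}.
\end{proof}

Given the $\fd^\alpha$, the expansion in principal minors shows that $F^{(m)}$ is a martingale in $m$. By Lemmas~\ref{lem:regular} and~\ref{lem:det} it is bounded in $L^2$, as a martingale with values in the Hardy space $H^2$ of any disc. Hence it converges almost surely, locally uniformly. Since the edges of degree zero form no cycle, $F(0)=1$.

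\subsection{Randomising the Spectral Parameter}

Let $\Pi=\Pi_1\oplus\dots\oplus\Pi_K$, with uniform $N\times N$ permutation matrices that are independent of each other and of $X$. Since $\Pi^{-1}X$ has the same law as $X$, it suffices to study
\[
F_N(\zeta):=\frac{\det(X-\eta_N\zeta\,\Pi)}{\det X}.
\]
We multiply the $i$-th block row by $\sqrt{x_i}$ and the $j$-th block column by $\sqrt{y_j}$. The part of $X$ in $R_\alpha\times C_\alpha$ becomes a matrix $Y_\alpha$ to which Proposition~\ref{prop:inverse} applies. The $Y_\alpha$ are independent, and $\det X$ is a non-zero constant times $\prod_\alpha\det Y_\alpha$. So $X$ is invertible w.h.p.

Let $T$ be the direct sum of the matrices $T_\alpha=(k_\alpha N)^{-1}Y_\alpha^{-1}$. For an edge $e$ of $\cG$ at $(i,j)$ put
\[
W_e:=\begin{cases}\sqrt N\,E_{ij}\otimes X_{ij},&\deg e=0,\\ -\sqrt N\,(E_{ii}\otimes\Pi_i-\one_i\one_i^*),&\deg e=1,\end{cases}
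\qquad\gamma_e:=\sqrt{k_{e^-}k_{e^+}w_e}\;N^{-\frac{\lambda_e}{2\kappa}} .
\]
We factor out the direct sum of the $Y_\alpha$, and conjugate by the diagonal matrix that equals $k_\alpha^{-1/2}N^{-\chi_\alpha/(2\kappa)}$ on the columns of $\alpha$. By \eqref{eq:slack} this gives
\begin{equation}\label{eq:FN}
F_N(\zeta)=\det\big(1+T(W+\Delta)\big),\qquad W:=\sum_{e\in\cG}\gamma_e\zeta^{\deg e}W_e,\qquad\Delta:=-\zeta\sqrt N\sum_{i=1}^K\gamma_{e(i)}\one_i\one_i^*,
\end{equation}
where $e(i)$ is the edge of degree one at $(i,i)$. The $W_e$ are independent of each other and of $T$, and the $\gamma_e$ are bounded. Fix $R>0$. By Lemma~\ref{lem:regular} there is a $B$, independent of $N$, such that $W$ is $B$-regular for all $|\zeta|\le2R$.

\subsection{Truncation}

We first remove $\Delta$. By Cauchy--Schwarz and Proposition~\ref{prop:inverse}(a) and (c),
\[
\sqrt N\,|\one_i^*T\one_j|\to0,\qquad\sqrt N\,\|T\one_i\|\,\|T^*\one_j\|\to0
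\]
in probability. Since $\Delta$ has rank at most $K$, it follows that $\det(1+T\Delta)\to1$. By the Woodbury formula, $T_\Delta:=(1+T\Delta)^{-1}T$ satisfies $\|T_\Delta-T\|_2\to0$. Both limits hold in probability, uniformly for $|\zeta|\le2R$, and
\[
F_N=\det(1+T\Delta)\det(1+T_\Delta W).
\]

Let $T^{[m]}$ be obtained from $T$ by keeping the $m$ largest singular values of each $T_\alpha$. By Proposition~\ref{prop:inverse}(a), the singular values of $T$ are tight in $\ell^2$. So the hypothesis on $T$ in \eqref{eq:Lip} holds with probability arbitrarily close to one if $L$ is large, and $\|T-T^{[m]}\|_2\to0$ in probability as $N\to\infty$ and then $m\to\infty$. We apply \eqref{eq:Lip} conditionally on $T$, with $T'=T_\Delta$ and with $T'=T^{[m]}$. The maximum of a holomorphic function on $|\zeta|\le R$ is bounded by a constant times its quadratic mean on $|\zeta|=2R$. Hence for every $\delta>0$
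\begin{equation}\label{eq:trunc}
\lim_{m\to\infty}\limsup_{N\to\infty}\PP\Big(\max_{|\zeta|\le R}\big|F_N(\zeta)-\det(1+T^{[m]}W)\big|>\delta\Big)=0 .
\end{equation}

\subsection{Limit of the Truncated Determinant}

By Sylvester's identity, $\det(1+T^{[m]}W)$ is a determinant of fixed size. It has the form \eqref{eq:F}, with the sum running over all edges of $\cG$, with the singular values of $T_\alpha$ in place of $\fd^\alpha$, and with $N^{-\lambda_e/(2\kappa)}\Gamma_e$ in place of $G_e^{(m)}$. Here
\[
\Gamma_e:=\sqrt{k_{e^-}k_{e^+}}\;\big(u_j^*W_ev_l\big)_{j,l\le m},
\]
where the $u_j$ are the left singular vectors of $Y_{e^-}$ and the $v_l$ are the right singular vectors of $Y_{e^+}$.

Given all $Y_\alpha$, the $\Gamma_e$ are independent. We claim that their conditional laws converge in probability to the law of a standard Gaussian matrix. By Proposition~\ref{prop:inverse}(b) the conditional covariance of the entries of $\Gamma_e$ tends to the identity. For $\beta=2$ the pseudo-covariance tends to zero. If $\deg e=0$ this holds because $\E\,\xi_{ij}^2=0$, and if $\deg e=1$ it holds because $u_j^\top P_iu_l\to0$.

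For $\deg e=0$ the claim now follows from Lyapunov's theorem. For $\deg e=1$, a real linear functional of $\Gamma_e$ has the form $\sum_a\psi(a,\pi(a))$ with a uniform permutation $\pi$. The array $\psi$ has vanishing row and column sums, and $\max|\psi|\lesssim N^{1/2-2/3}\to0$. The variance $(N-1)^{-1}\sum_{a,b}\psi(a,b)^2$ converges. Under these conditions the sum is asymptotically normal, by Hoeffding's combinatorial central limit theorem \cite[Thm.~3]{Ho}. This proves the claim.

In the limit only edges with $\lambda_e=0$ remain. Among these, an edge outside $\cG_*$ lies on no cycle, so it does not affect the determinant. Independent Gaussian matrices on parallel edges add up to one Gaussian matrix whose weight is the sum of the weights. With Proposition~\ref{prop:inverse}(a) we conclude that $\det(1+T^{[m]}W)\to F^{(m)}$ in distribution. By \eqref{eq:trunc}, $F_N\to F$ in distribution. Since $F(0)=1$, Hurwitz's theorem gives the convergence of the zeros. \qed

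\section{Properties of the Microscopic Scaling Limit}\label{sec:prop}

We now complete the proof of Theorem~\ref{thm:main}, and prove Corollary~\ref{cor:cycle} and Proposition~\ref{prop:examples}.

\subsection{Infinitely Many Zeros}\label{sec:zeros}

We condition on the $\fd^\alpha$. Choose a simple cycle in $\cG_*$, of total degree $q$, and an edge $e_0$ on it. Let $g$ be the $(1,1)$ entry of $G_{e_0}$. Then $F=F_0+gF_1$ with entire functions $F_0,F_1$ that do not depend on $g$. We show that $h:=F_1/F$ is almost surely not rational. Then $F_0/F_1$ is a transcendental meromorphic function. By Picard's theorem it takes the value $-g$ infinitely often for all but at most two values of $g$. So $F$ almost surely has infinitely many zeros.

Write $h=\sum_{r\ge1}h_r\zeta^r$ and $H_n=\det(h_{i+j-1})_{i,j\le n}$. By Kronecker's theorem on Hankel matrices, a rational $h$ of degree $n$ has $H_n\ne0$ and $H_{n'}=0$ for all $n'>n$. It therefore suffices to show that $H_{ql}\ne0$ almost surely for every $l\ge1$.

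Since all cycles of $\cG_*$ are critical, the coefficient of $\zeta^r$ in $F^{(m)}$ is a homogeneous polynomial of degree $r/\kappa$ in the entries of $G=(G_e)$. So $H_n(G)$ is the almost sure limit of homogeneous polynomials of one fixed degree. Let $A=(A_e)$ be deterministic with finitely many non-zero entries. For real $s$ the laws of $G$ and $G+sA$ are equivalent. Hence $H_n(G+sA)$ is almost surely a polynomial in $s$, with top coefficient $H_n(A)$. If $H_n(A)\ne0$, then Fubini's theorem in the direction $A$ gives $H_n(G)\ne0$ almost surely.

Let $A$ vanish outside the chosen cycle, and let $A_{e_0}$ be an irreducible $l\times l$ Jacobi matrix. On the other edges of the cycle take invertible diagonal $l\times l$ matrices. Then $F=\det(1-\zeta^qA_{e_0}D)$ with an invertible real diagonal matrix $D$, and $h=-D_{11}\big((\zeta^{-q}-A_{e_0}D)^{-1}\big)_{11}$. The vector $\be_1$ is cyclic for the tridiagonal matrix $A_{e_0}D$ and for its transpose. So $h$ has degree $ql$, and $H_{ql}(A)\ne0$. \qed

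\subsection{One Critical Cycle}

If $\cG_*$ is a single cycle, then \eqref{eq:F} shows that $F(\zeta)$ has the law of $f_p(\sqrt w\,\zeta^q)$, where
\[
f_p(z):=\lim_{m\to\infty}\det\big(1+z\,D_1^{(m)}G_1^{(m)}\cdots D_p^{(m)}G_p^{(m)}\big).
\]
Let $\cP_p$ be the zero set of $f_p$. This proves part (ii) of Corollary~\ref{cor:cycle}.

For part (i) let $K=p$, let $s_{i,i+1}=1$ with indices modulo $p$, and let all other entries vanish. Then $\cG$ is a cycle of $p$ edges of degree one and weight one, so $\kappa=1$. With $X_{i,i+1}=X_i$ we have
\[
\frac{\det(X-N^{-1/2}\zeta)}{\det X}=\det\big(1-\zeta^p(N^{p/2}X_1\cdots X_p)^{-1}\big).
\]
By Theorem~\ref{thm:main} this converges to $f_p(\zeta^p)$, so the eigenvalues of $N^{p/2}X_1\cdots X_p$ converge to $\cP_p$. For complex Gaussian entries these eigenvalues are determinantal, with the stated measure and with the stated kernel truncated to $n<N$ \cite{AB}. Letting $N\to\infty$ identifies $\cP_p$. \qed

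\subsection{Examples}

For Proposition~\ref{prop:examples}(i) let $K=2p-q$ and take indices modulo $K$. Put $s_{i,i-1}=1$ for all $i$, and $s_{i,i+1}=1$ for odd $i<2(p-q)$. All other entries vanish. The only positive diagonal is $i\mapsto i-1$, so the vertices are $\alpha_i=(\{i\},\{i-1\})$. The edges of degree one are $\alpha_i\to\alpha_{i+1}$. The edges of degree zero are the $p-q$ shortcuts $\alpha_i\to\alpha_{i+2}$ for odd $i<2(p-q)$. A simple cycle that uses $a$ shortcuts has length $K-a$ and degree $K-2a$. The ratio is minimal only for $a=p-q$, which gives length $p$ and degree $q$.

In (ii) the vertices are $(\{1,2\},\{1,3\})$ and $(\{3\},\{2\})$, and all edges have degree one. There is a loop of weight one and a cycle of length two whose weights have product $s$. After the substitution $\zeta\to s^{-1/4}\zeta$ we may take the weights to be $s^{-1/2}$ on the loop and one on the other two edges. By \eqref{eq:Lip}, $F^{(m)}\to F$ in probability uniformly over bounded non-negative weights. So the law of $F$ is continuous in the weights, which gives the two limits.

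Suppose that all these processes were dilations of one process. The smallest modulus of a point is almost surely positive and finite, also in the two limits. So the dilation factors stay in a compact subset of $(0,\infty)$ in both limits, and the two limits are dilations of each other. But the second is almost surely invariant under $\zeta\mapsto-\zeta$. The first is not, since it has an absolutely continuous two-point function. \qed

\section{The One-Point Function}\label{sec:onepoint}

To prove Theorem~\ref{thm:onepoint} we approximate $F$ by a Gaussian model whose one-point function can be computed at finite $N$. Let $\Gamma_\alpha$ be standard complex Gaussian $N\times N$ matrices, independent of each other and of the $G_e$, and put
\[
Z(\zeta):=\bigoplus_\alpha\Gamma_\alpha+N^{-1/2}\sum_{e\in\cG_*}\sqrt{w_e}\,\zeta^{\deg e}E_{e^-e^+}\otimes G_e^{(N)} .
\]
By unitary invariance, $\det Z(\zeta)/\det Z(0)$ has the law of $F^{(N)}$ with $\fd^\alpha$ replaced by the singular values $d^\alpha$ of $N^{-1/2}\Gamma_\alpha^{-1}$. By \eqref{eq:tail} and \eqref{eq:Lip} it converges to $F$ in distribution. Let $\mathsf n_N(R)$ be the number of its zeros with $|\zeta|\le R$.

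\subsection{Integral Representation for Finite \texorpdfstring{$N$}{N}}

Let $t=|\zeta|^2=R^2$. For the edge $e$ from $i$ to $j$ put $a_{ij}=a_e=w_et^{\deg e}$, and put $a_{ij}=0$ if there is no such edge. The entries of $Z(\zeta)$ are independent Gaussians with variance $\Sigma_{ij}=\delta_{ij}+a_{ij}/N$ in block $(i,j)$. By Jensen's formula, $\E\,\mathsf n_N(R)=t\,\partial_t\,\E\log|\det Z|^2$.

Remove one row from block $\alpha$. By strong connectivity every maximal minor of the remaining matrix is almost surely non-zero. Its kernel is thus spanned by a unit vector $v$ with $b_j:=\|P_jv\|^2>0$. Averaging $\log|\det Z|^2$ over the removed row gives $\log(\Sigma b)_\alpha$, plus a term that does not depend on the variances in this row. Differentiating the variances one row at a time, we find
\begin{equation}\label{eq:nN}
\E\,\mathsf n_N(R)=\sum_{\deg e=1}a_e\int Db\;p^N_{e^-}(b)\,\frac{b_{e^+}}{(\Sigma b)_{e^-}},
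\end{equation}
where $p^N_\alpha$ is the density of $b$, taken modulo scaling, with respect to $Db$.

We compute this density with the Kac--Rice formula \cite[Ch.~6]{AW}. Let $N_i=N-\delta_{i\alpha}$. The product of a row of block $i$ with a fixed unit vector $v$ has density $1/(\pi(\Sigma b)_i)$ at zero. Conditioned on this product being zero, the row has covariance
\[
C_i=\Sigma_i-\frac{\Sigma_ivv^*\Sigma_i}{(\Sigma b)_i},\qquad\Sigma_i:=\sum_j\Sigma_{ij}P_j .
\]
For independent rows, the expected squared modulus of the determinant is the mixed discriminant of the covariances. With respect to the Fubini--Study volume, the kernel therefore has the density
\[
\prod_i\frac{N_i!}{(\pi(\Sigma b)_i)^{N_i}}\oint Dc\;\prod_ic_i^{-N_i}\;\det\nolimits_{v^\perp}\Big(\sum_ic_iC_i\Big).
\]
On the vectors of block $j$ that are orthogonal to $P_jv$, the matrix $\sum_ic_iC_i$ acts as $(\Sigma^\top c)_j$. On the span of the $P_jv$ it is $\diag(b)^{-1/2}\mathcal L\diag(b)^{-1/2}$, where $\mathcal L$ is the graph Laplacian with conductances
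\[
\ell_{jj'}=\sum_ic_i\,\frac{\Sigma_{ij}b_j\,\Sigma_{ij'}b_{j'}}{(\Sigma b)_i},\qquad j\ne j'.
\]
Let $\cT_N$ be the sum of $\prod N\ell_{jj'}$ over all spanning trees of the complete graph on the $\nu$ vertices. By the matrix-tree theorem the determinant equals $N^{1-\nu}\cT_N\prod_j\big((\Sigma^\top c)_j^{N-1}/b_j\big)$. The image of the Fubini--Study volume under $v\mapsto b$ is the Dirichlet measure $\pi^{\nu N-1}\prod_j\big(b_j^N/(N-1)!\big)\,Db$. Altogether,
\begin{equation}\label{eq:pN}
p^N_\alpha(b)=\prod_i\Big(\frac{(\Sigma b)_i}{b_i}\Big)^{-N}\oint Dc\;\prod_j\Big(\frac{(\Sigma^\top c)_j}{c_j}\Big)^{N-1}\frac{c_\alpha(\Sigma b)_\alpha\,\cT_N}{\prod_jb_jc_j}.
\end{equation}

\subsection{Large \texorpdfstring{$N$}{N} Limit}

The two products in \eqref{eq:pN} converge to $\exp(-\sum_ea_eb_{e^+}/b_{e^-})$ and $\exp(\sum_ea_ec_{e^-}/c_{e^+})$. The second is bounded on the unit torus. Furthermore $N\ell_{jj'}\to a_{jj'}c_jb_{j'}+a_{j'j}c_{j'}b_j$ and $|N\ell_{jj'}|\lesssim\max b$. For $N\ge M$ the first product is at most $(1+M^{-1}\sum_ea_eb_{e^+}/b_{e^-})^{-M}$. By strong connectivity this is $O((\max b/\min b)^{-M/\nu})$. So dominated convergence applies, both to $\int Db\,p_\alpha^N=1$ and to \eqref{eq:nN}.

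In the limit we substitute $b_j\to t^{-\chi_j}b_j$ and $c_j\to t^{\chi_j}c_j$. By \eqref{eq:slack} this replaces $a_e$ by $R^{2\kappa}w_e$. We obtain the probability densities
\[
p_\alpha(b)=R^{2\kappa(\nu-1)}\oint Dc\;\ee^{R^{2\kappa}(V(1/c)-V(b))}\,\frac{b_\alpha c_\alpha\cT(b,c)}{\prod_jb_jc_j}
\]
and
\begin{equation}\label{eq:nlimit}
\lim_{N\to\infty}\E\,\mathsf n_N(R)=R^{2\kappa}\sum_{\deg e=1}w_e\int Db\;p_{e^-}(b)\,\frac{b_{e^+}}{b_{e^-}} .
\end{equation}
This is the right-hand side of \eqref{eq:onepoint}.

To identify it with $\mathcal N(R)$ we check that $\mathsf n_N(R)$ is bounded in $L^2$. Let $B$ be a regularity constant for $|\zeta|\le2\ee R$, and let $I$ be the integral in \eqref{eq:L2} formed with all the $d_j^\alpha$. Jensen's formula and Markov's inequality give $\PP(\mathsf n_N(R)>x\mid d)\lesssim I\ee^{-2x}$. It is thus enough to bound $\log I$ in $L^2$. Let $m$ be the first positive integer with $\sum_\alpha\sum_{j>m}(d^\alpha_j)^2\le(2B)^{-2}$. Then
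\[
\log I\lesssim m\log\big(2+m+\max_\alpha d_1^\alpha\big).
\]
By \eqref{eq:tail} all moments of $m$ are bounded uniformly in $N$, and $\PP(d_1^\alpha>x)\le x^{-2}$ by \cite{Ed}. Hence \eqref{eq:nlimit} equals $\mathcal N(R)$ whenever $F$ almost surely has no zero of modulus $R$. This excludes at most countably many $R$. Since $\mathcal N$ is monotone and \eqref{eq:nlimit} is continuous in $R$, \eqref{eq:onepoint} holds for all $R$.

\subsection{Asymptotics for \texorpdfstring{$R\to\infty$}{large R}}

Modulo scaling, $V$ has a unique minimiser $b^0$, and $V(b)\gtrsim(\max b/\min b)^{1/\nu}$. On the circles $|c_j|=1/b^0_j$ we have $|V(1/c)|\le\vartheta$. Therefore
\[
p_\alpha(b)\lesssim R^{2\kappa(\nu-1)}\Big(\frac{\max b}{\min b}\Big)^{\nu}\ee^{-R^{2\kappa}(V(b)-\vartheta)} .
\]
So the complement of any neighbourhood of $b^0$ contributes $o(1)$ to $\int Db\,p_\alpha=1$ and to the integrals in \eqref{eq:nlimit}. By \eqref{eq:kappatheta}, $R^{-2\kappa}\mathcal N(R)\to\kappa\vartheta$. \qed

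\appendix
\section{Resolvent Estimates}\label{app}

We prove Lemma~\ref{lem:res}. Let
\[
H=(h_{ab})=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad\bS=\begin{pmatrix}0&\hat S\\\hat S^\top&0\end{pmatrix},\qquad G=G(z)=(H-z)^{-1}.
\]
There are now $2k$ groups of indices, which form two halves, and $P_i$, $\one_i$ refer to these groups. The matrix $\bS$ is symmetric, doubly stochastic and irreducible. Its eigenvalues $\pm1$ are simple, with eigenvectors $(1,\dots,1,\pm1,\dots,\pm1)$.

\paragraph{Step 1: Local law.}
We use \cite[Thm.~1.1]{AEK}. It applies to Hermitian matrices with independent centred entries with bounded normalised moments. The variance matrix must be doubly stochastic, with entries at most $1/N$ and spectrum in $\{-1\}\cup[-\varrho,\varrho]\cup\{1\}$ for a fixed $\varrho<1$. Our $H$ satisfies these conditions. Let $m$ be the Stieltjes transform of the semicircle law, so that $z+m=-1/m$. The theorem states that for all $\eps,\gamma,D>0$ and large $N$, with probability at least $1-N^{-D}$,
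\begin{equation}\label{eq:ll}
\max_{a,b}|G_{ab}(z)-m(z)\delta_{ab}|\le N^\eps(N\Im z)^{-1/2}\qquad\text{for }|z|\le10,\ \Im z\ge N^{-1+\gamma}.
\end{equation}
By continuity in $z$ the bound holds for all these $z$ simultaneously. Taking $z=\sigma_j+\ii N^{-1+\gamma}$ and $z=\ii\eta_*$ gives \eqref{eq:deloc}.

From now on $z=\ii\eta$ with $\eta\in[\eta_*,1]$, and $\eps>0$ is arbitrarily small and may change from line to line. In expectations we may assume \eqref{eq:ll} and $\max|h_{ab}|\le N^{-1/2+\eps}$, because the complementary event is negligible by $\|G\|\le N$. We use $GG^*=\Im G/\eta$, which gives $\|G\|_2^2\lesssim N/\eta$. The matrix $\Im G$ preserves the two halves, and the compression of $G$ to either half equals that of $\ii\Im G$. Put
\[
g_i:=N^{-1}\Tr P_iG,\qquad\omega_i:=z+(\bS g)_i .
\]
These numbers are purely imaginary, and $\Im\omega_i\ge1/2$ by \eqref{eq:ll}.

\paragraph{Step 2: Integration by parts.}
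Let $\partial_{ba}$ be the derivative with respect to $h_{ba}$, so that $\partial_{ba}G=-G(\be_b\be_a^*+\delta_{\beta1}\be_a\be_b^*)G$. Let $\varsigma_{ab}=\E|h_{ab}|^2$. Taylor expansion at $h_{ab}=0$ gives
\[
\E\,h_{ab}\phi(H)=\varsigma_{ab}\,\E\,\partial_{ba}\phi(H)+O\Big(\E\,(|h_{ab}|^3+\varsigma_{ab}|h_{ab}|)\sup_{\theta\in[0,1]}|\nabla^2\phi(H^\theta)|\Big).
\]
Here $\nabla^2$ denotes the second derivatives in $h_{ab}$, and $H^\theta$ is $H$ with $h_{ab}$ and $h_{ba}$ multiplied by $\theta$. By the resolvent identity the entries of the resolvent $G^\theta$ of $H^\theta$ are bounded. Also $|(G^\theta\one_i)_a|+|(G^\theta\one_i)_b|\lesssim|(G\one_i)_a|+|(G\one_i)_b|$.

Let $B=B(H)$ be a matrix. We apply the expansion to $\phi=(GB)_{ba}$, sum over $a$ in the $i$-th group and over all $b$, and use $HG=1+zG$. This gives
\begin{equation}\label{eq:ibp}
\E\Tr P_i(1+\omega_iG)B=\sum_{a,b}\varsigma_{ab}\,\E\big[(G\,\partial_{ba}B)_{ba}-\delta_{\beta1}G_{ba}(GB)_{ba}\big]+\mathcal R,
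\end{equation}
where, up to a negligible term, $|\mathcal R|\lesssim N^{-3/2+\eps}\sum_{a,b}\E\sup_\theta|\nabla^2(GB)_{ba}(H^\theta)|$.

\paragraph{Step 3: The constant vector.}
Take $B=\one_i\one_i^*$ and put $\psi=\Im\one_i^*G\one_i=\eta\|G\one_i\|^2$. The left-hand side of \eqref{eq:ibp} is $1-\E\,\psi\Im\omega_i$. The sum on the right is $O(N^{-1}\E\|G\one_i\|^2)$, and $|\mathcal R|\lesssim N^{-1+\eps}\sum_b\E|(G\one_i)_b|$. Hence
\[
\E\,\psi\lesssim1+\frac{\E\,\psi}{N\eta}+N^\eps\Big(\frac{\E\,\psi}{N\eta}\Big)^{1/2}.
\]
So $\E\,\psi\lesssim1$, which implies \eqref{eq:iso}. In the remaining steps $\eta=\eta_*$, so that $N\eta=N^{1/4}$.

\paragraph{Step 4: Averages over a group.}
Let $\Theta_i=1+\omega_ig_i\in\R$ and take $B=\Theta_i/N$. We have $|\partial_{ba}g_l|\le N^{-1}(|(GP_lG)_{ab}|+|(GP_lG)_{ba}|)$ and $\|GP_lG\|_2\le\|G\|_2/\eta$. The first two derivatives of $\Theta_i$ are bounded. So \eqref{eq:ibp} and Cauchy--Schwarz give
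\[
\E\,\Theta_i^2\lesssim(N\eta)^{-2}+(N\eta)^{-1}\E|\Theta_i|+N^{-1/2+\eps},
\]
and therefore $\|\Theta_i\|_{L^2}\lesssim N^{-1/4+\eps}$. The vector $\delta=g-m$ satisfies $(1-m^2\bS)\delta=-m\Theta+O(|\delta|^2)$, and $|\delta|^2\le N^{-1/4+\eps}$ by \eqref{eq:ll}. Since $YY^*$ and $Y^*Y$ have the same spectrum, $\delta$ is orthogonal to the eigenvector of $\bS$ with eigenvalue $-1$. On this complement $1-m^2\bS=1+|m|^2\bS$ has a bounded inverse. Thus
\begin{equation}\label{eq:avg}
\|g-m\|_{L^2}\lesssim N^{-1/4+\eps}.
\end{equation}

\paragraph{Step 5: Equidistribution.}
Let $A=P_l-P/k$, where $P$ is the projection onto the half that contains the group $l$. Put
\[
f_i:=N^{-1}\Tr P_iGAG^*,\qquad\cQ:=N^{-1}\Tr(A\Im G\,A\Im G)=N^{-1}\Tr AGAG^* .
\]
Then $\cQ\ge0$ is the scalar product of $f$ with a fixed vector orthogonal to $(1,\dots,1)$, and $\|GAG^*\|_2^2=N\cQ/\eta^2$.

Take $B=AG^*/N$ in \eqref{eq:ibp}. The terms present only for $\beta=1$ are $O(N^{-2}\E\|G\|_2\|GAG^*\|_2)=O(N^{1/8}\E\cQ^{1/2})$. The entries of $G^\theta AG^{\theta*}$ are $O(1/\eta)$, so $|\mathcal R|\lesssim N^{1/4+\eps}$. We obtain
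\begin{equation}\label{eq:two}
\big|\E\big[\omega_if_i+\bar g_i(\bS f)_i\big]\big|\lesssim N^{1/4+\eps}+N^{1/8}(\E\cQ)^{1/2}.
\end{equation}

Next we bound $f$. Let $L=N^{1/8}$ and split $G=G_<+G_>$ into the spectral parts with $|H|\le L\eta$ and $|H|>L\eta$. By \eqref{eq:ll} at $\ii L\eta$, the rank of $G_<$ is $O(NL\eta)$ and $\|G_>\|_2^2\lesssim N/(L\eta)$. The terms of $f_i$ that contain $G_>$ are thus $O(L^{-1/2}/\eta)$. For the remaining term write $G_<=\Xi(\Im G)^{1/2}$, where $\|\Xi\|^2\le1/\eta$ and $\Xi$ has the rank of $G_<$. By Cauchy--Schwarz this term is at most $N^{-1}(N\cQ)^{1/2}\|\Xi^*P_i\Xi\|_2\lesssim(L\cQ/\eta)^{1/2}$. Together,
\[
|f_i|\lesssim N^{11/16}+N^{7/16}\cQ^{1/2}.
\]
Using this and \eqref{eq:avg}, we replace $g$ by $m$ in \eqref{eq:two} and find
\[
\big\|(1-|m|^2\bS)\,\E f\big\|\lesssim N^{7/16+\eps}+N^{3/16+\eps}(\E\cQ)^{1/2}.
\]
The symmetric matrix $1-|m|^2\bS$ has a bounded inverse on the complement of $(1,\dots,1)$. So $\E\cQ$ obeys the same bound, and $\E\cQ\lesssim N^{7/16+\eps}$. For $l$ in the first half, $\Im G\ge Q/(2\eta)$ gives
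\[
\E\|QAQ\|_2^2\le4N\eta^2\,\E\cQ\lesssim N^{-1/16+\eps}.
\]
Markov's inequality yields the first bound in \eqref{eq:que}. The second half gives the same bound for the $v_j$.

\paragraph{Step 6: The transposed overlap.}
Let $\beta=2$ and $\cQ':=N^{-1}\Tr\big(P_i\Im G\,P_i(\Im G)^\top\big)\ge0$. Then $N^{-1}\Tr P_iGP_iG^\top=-\cQ'$ and $\|GP_iG^\top\|_2^2=N\cQ'/\eta^2$. Take $B=P_iG^\top/N$, for which $(G\,\partial_{ba}B)_{ba}=-N^{-1}(GP_iG^\top)_{ba}G_{ab}$. The estimates that led to \eqref{eq:two} now give
\[
\E\,\cQ'\Im\omega_i\lesssim N^{1/4+\eps}+N^{1/8}(\E\cQ')^{1/2}.
\]
Hence $\E\|QP_iQ^\top\|_2^2\le4N\eta^2\,\E\cQ'\lesssim N^{-1/4+\eps}$. This proves the second bound in \eqref{eq:que} and completes the proof of Lemma~\ref{lem:res}. \qed

\end{document}
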